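\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Cox Ring of a Surface of Del Pezzo Type Has Rational
Singularities Outside Characteristics 2, 3 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\myT}{\mathfrak{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\T}{\widetilde}
\newcommand{\G}{\Gamma}
\newcommand{\co}{\colon}
\newcommand{\pp}{$/\!/$ }
\newcommand{\hence}{\ensuremath{\Rightarrow}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}

\newtheorem{stat}{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
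\newtheorem{mydef}[stat]{Definition}
\newcommand{\Pf}{\noindent{\bf Proof. }}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\SPec}{\mathop{\mathbf{Spec}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\maketitle
\begin{abstract}
Let $X$ be a normal projective surface with finitely generated class group
over an algebraically closed field of characteristic $p\geq 0.$ We show that
for $p\ne 2,3,5$ the Cox ring of $X$ is a finitely generated Gorenstein ring
with rational singularities if and only if $X$ is of Del Pezzo type. This
fails in each of the three remaining characteristics, where we give a
necessary and sufficient numerical condition. It holds for all smooth Del
Pezzo surfaces, and it holds for a weak Del Pezzo surface exactly when the
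surface does not contain seven disjoint $(-2)$-curves.
\end{abstract}

Let $X$ be a normal projective surface with finitely generated divisor class
group over an algebraically closed field $\Bbbk$ of characteristic $p\geq 0.$
It is \emph{of Del Pezzo type} if there is an effective $\QQ$-divisor
$\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. This
class contains the smooth Del Pezzo surfaces, the \emph{weak} Del Pezzo
surfaces (smooth, with $-K_X$ nef and big), the klt Del Pezzo surfaces and
their minimal resolutions. We fix a finitely generated group $\Lambda$ of
Weil divisors which maps onto $\Cl X$ and put
$$
Cox(X)=\bigoplus_{D\in\Lambda}\G(X,\OO_X(D))\,z^D\subset\Bbbk(X)[\Lambda],
\qquad \A(X)=\Spec Cox(X).
$$
If $\Cl X$ is free, as it is for a smooth rational surface, one takes
$\Lambda\cong\Cl X$ and obtains the usual Cox ring. When we say that $\A(X)$
has rational or canonical singularities, finite generation of $Cox(X)$ is
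part of the statement.

Popov \cite{Po} proved that for a smooth Del Pezzo surface in characteristic
$0$ the variety $\A(X)$ is Gorenstein with rational singularities. Brown
\cite{Bro} and Gongyo, Okawa, Sannai and Takagi \cite{GOST} showed that, in
characteristic $0,$ the Cox ring of any $\QQ$-factorial variety of Fano type
is log terminal, and \cite{GOST} contains the converse; see also \cite{KO}
and \cite{Bra}. In characteristic $p>0$ the general tool has been Frobenius
splitting: a finitely generated Cox ring of a globally $F$-regular variety is
strongly $F$-regular, hence Cohen-Macaulay \cite{Has,GOST}. But already the
Fermat cubic surface in characteristic $2$ is not $F$-split
\cite[Example~5.5]{Hara}, and in \emph{every} positive characteristic there
are klt Del Pezzo surfaces which are not $F$-split \cite{CTW}.

In this paper we characterize the surfaces for which the conclusion of
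\cite{Po} holds, in all characteristics. After collecting some facts about
Cox rings and Zariski decompositions, we construct a resolution of $\A(X)$
and compute its cohomology. This leads to the main result. In it, a
\emph{contraction} of $X$ is a normal projective surface $Z$ with a
birational morphism $X\to Z,$ the case $Z=X$ being allowed.

\begin{thm}
{\rm 1)} The variety $\A(X)$ has canonical singularities if and only if $X$
is of Del Pezzo type.

{\rm 2)} It has rational singularities if and only if $X$ is of Del Pezzo
type and
\begin{equation}\tag{$*$}
\begin{gathered}
\chi(Z,\OO_Z(-A))\geq 0\ \text{ for every contraction $Z$ of $X$}\\
\text{and every ample Weil divisor $A$ on $Z.$}
\end{gathered}
\end{equation}
In this case it is Gorenstein. If $X$ is of Del Pezzo type and $(*)$ fails,
then $Cox(X)$ is not Cohen-Macaulay, and does not even satisfy Serre's
condition $S_3.$

{\rm 3)} If $p\ne 2,3,5,$ then every surface of Del Pezzo type satisfies
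$(*).$ For each of $p=2,3,5$ there is a smooth surface of Del Pezzo type
which does not.

{\rm 4)} A weak Del Pezzo surface satisfies $(*)$ if and only if it does not
contain seven pairwise disjoint $(-2)$-curves.
\end{thm}

Thus the theorem of \cite{Po} is true in every characteristic. It extends to
all weak Del Pezzo surfaces with the exception, for $p=2,$ of those of types
$7A_1,$ $8A_1$ and $D_4+4A_1.$ The first exception is the blow-up of the
seven points of $\PP^2(\FF_2),$ whose Cox ring is therefore a factorial ring
of dimension $10$ with canonical singularities that is not Cohen-Macaulay.
For $p=0$ the theorem follows from the works cited above. For $p=2,3,5$ we
do not list the surfaces violating $(*)$ outside the weak Del Pezzo case, but
we show that for $p=2$ it is not enough to test $(*)$ on contractions of
Picard number one.

{\bf Remark on the methods.} The partial resolution in
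Section~\ref{toroidal} is the one of Altmann and Hausen \cite{AH}, and its
relation to the Zariski decomposition in the case of a Cox ring is due to
Altmann and Wi\'sniewski \cite{AW}. Liendo and S\"u\ss\ \cite[Prop.~2.6,
Theorem~3.3]{LS} showed that it can be made toroidal and computed the
cohomology of its structure sheaf. These papers assume $p=0,$ so we give the
proofs. The splitting argument in Section~\ref{pfprop} is that of Kov\'acs
\cite{Kov}. Part 3) is obtained from part 2), the vanishing theorem of
Arvidsson, Bernasconi and Lacini \cite{ABL} and the counterexamples to Kodaira
vanishing in \cite{CT,Ber,ABL}, which were used there to build klt threefold
singularities that are not Cohen-Macaulay. Kodaira vanishing on Du Val Del
Pezzo surfaces, which is closely related to part 4), was settled by Kawakami
and Nagaoka \cite[Theorem~1.7]{KN}.

\section{Preliminaries}

We write $R=Cox(X),$ $T=\Spec\Bbbk[\Lambda],$ and $H^i(Z,D)$ for
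$H^i(Z,\OO_Z(D)).$ A Weil divisor is ample if a positive multiple of it is an
ample Cartier divisor. We choose a rational $2$-form $\theta$ whose divisor
$K_X$ lies in $\Lambda,$ and use $\theta$ to define the canonical divisor on
every surface birational to $X.$ If $z_1,\dots,z_n$ are the monomials given by
a basis of $\Lambda,$ we put
$$
\eta=\theta\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}.
$$
The following lemma is known, cf.~\cite{EKW,HK}; we need the explicit
generator.

\begin{lemma}\label{canmod}
Let $R$ be finitely generated. Then $R$ is factorial, $X$ is $\QQ$-factorial,
and the canonical module $\omega_R,$ regarded as a module of rational
differential forms, is freely generated by $z^{-K_X}\eta.$
\end{lemma}

\Pf As $\Lambda$ contains a very ample divisor $H,$ the ring $R$ is a Krull
domain whose class group is the cokernel of $\Lambda\to\Cl X$
\cite[Theorem~1.1]{EKW}. So $R$ is factorial. For a nonzero $s\in\G(X,H)$ the
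localization of $R$ at $sz^H$ is $\bigoplus_D\G(X_s,D)z^D,$ and the affine
sets $X_s$ cover $X.$ Hence for every Weil divisor $D$ the sheaf of algebras
$\bigoplus_{m\geq 0}\OO_X(mD)$ is finitely generated. Then $D$ becomes
$\QQ$-Cartier on a small modification of $X$ \cite[Lemma~6.2]{KM}, which for
a surface is $X$ itself.

The same localizations show that the principal $T$-bundle
$\myT=\SPec\bigoplus_D\OO(D)z^D$ over the smooth locus of $X$ is an open
subset of $\A(X).$ Its complement contains no divisor: otherwise the inverse
of an equation of that divisor would lie in $\G(\myT,\OO)=R.$ Therefore
$$
\omega_R=\G(\myT,\omega_{\myT})=\bigoplus_{D\in\Lambda}\G(X,K_X+D)\,z^D\eta
=R\,z^{-K_X}\eta,
$$
as claimed. \qed

\medskip
{\bf Remark.} If $\Cl X$ has torsion, one also considers the Cox ring graded
by $\Cl X$ itself \cite{ADHL}. Its spectrum $F$ is the fiber over $1$ of a
$T$-equivariant map $\A(X)\to T_0=\Spec\Bbbk[\ker(\Lambda\to\Cl X)].$ We have
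$\A(X)\times_{T_0}T\cong F\times T,$ and $T\to T_0$ is faithfully flat with
Gorenstein fibers. So $F$ is Gorenstein, or Cohen-Macaulay, exactly when
$\A(X)$ is.

\begin{lemma}\label{dptype}
Let $X$ be of Del Pezzo type. Then $X$ is rational, $H^i(X,\OO_X)=0$ for
$i>0,$ and $R$ is finitely generated. The minimal resolution of $X$ and all
the contractions of $X$ are of Del Pezzo type; in particular, they are klt
and $\QQ$-factorial.
\end{lemma}

\Pf For the first two claims see \cite[Lemma~5.1]{Ber}, and for contractions
see \cite[Lemma~2.3]{ABL}. In the definition of Del Pezzo type one may replace
``ample'' by ``nef and big'', because a nef and big divisor becomes ample
after subtracting an arbitrarily small multiple of a suitable effective
divisor. This applies to the minimal resolution $\T X,$ on which the crepant
pullback of $\Delta$ is effective.

The Cox ring of a smooth rational surface with big anticanonical class is
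finitely generated \cite{TVV}. Let $\T\Lambda$ be generated by the strict
transforms of the elements of $\Lambda$ and by the exceptional curves. The
ring defined by $\T X$ and $\T\Lambda$ is a Laurent polynomial ring over the
usual Cox ring of $\T X,$ and push-forward of divisors maps it onto $R.$ \qed

\medskip
In the rest of this section and in the next one we assume that $R$ is
generated by finitely many nonzero elements $\varphi_jz^{D_j},$ and we put
$G_j=\dv\varphi_j+D_j\geq 0.$ The cone $\sigma\subset\Lambda_\QQ$ spanned by
the $D_j$ consists of the divisors which have a positive multiple with a
nonzero section, so its interior consists of the big divisors. For
$D\in\sigma$ let
$$
N(D)=\min\Bigl\{\sum a_jG_j \Bigm| a_j\in\QQ_{\geq 0},\ \sum a_jD_j=D\Bigr\},
\qquad P(D)=D-N(D),
$$
where the minimum is taken separately for the coefficient of each prime
divisor.

\begin{lemma}\label{zariski}
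Let $\mu\co V\to X$ be a resolution of singularities and $D\in\sigma.$

{\rm a)} The divisor $P(D)$ is semiample and $N(D)$ is not big. If
$D\in\Lambda,$ then $\G(X,D)=\G(V,\down{\mu^*P(D)}).$

{\rm b)} The coefficient of $\mu^*P(D)$ along any prime divisor $E\subset V$
is a concave, positively homogeneous, rational piecewise linear function of
$D.$

{\rm c)} If $D\in\Lambda$ is big, then $P(D)=\pi^*A$ for a contraction
$\pi\co X\to Z$ and an ample Weil divisor $A$ on $Z.$ Every pair $(Z,A)$ of a
contraction and an ample Weil divisor arises in this way, up to linear
equivalence of $A.$
\end{lemma}

\Pf a) The space $\G(X,lD)z^{lD}$ is spanned by monomials in the generators.
So every member of $|lD|$ contains $lN(D),$ which gives the equality of
spaces of sections. For sufficiently divisible $l$ the divisor $lN(D)$ is
exactly the fixed part of $|lD|.$ Hence $h^0(X,lN(D))=1,$ and the Cartier
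divisor $lP(D)$ has at most finitely many base points. Such a divisor is
semiample by a theorem of Zariski \cite[Theorem~6.2]{Za}.

b) As $|lP(D)|$ is free for sufficiently divisible $l,$ the least coefficient
of $E$ in the pullback of a member of $|lD|$ is $l\ord_E\mu^*N(D).$ It is
attained on a monomial. So $\ord_E\mu^*N(D)$ is the minimum of
$\sum a_j\ord_E\mu^*G_j$ over the same $(a_j)$ as above. The epigraph of this
function is the cone spanned by the vectors $(D_j,\ord_E\mu^*G_j)$ and
$(0,1),$ whence the claim.

c) Write $P=P(D)$ and $N=N(D).$ The divisor $P$ is semiample and big, so it
defines a contraction $\pi\co X\to Z.$ For rational $0\leq\varepsilon\leq 1$
and sufficiently divisible $l$ we have $h^0(l(P+\varepsilon N))=h^0(lP),$ and
the Riemann-Roch theorem gives $(P+\varepsilon N)^2\leq P^2.$ Thus $(P,N)=0$
and $\pi$ contracts $N.$ Therefore $A=\pi_*P=\pi_*D$ has integer coefficients;
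it is ample and $P=\pi^*A.$ Conversely, given $\pi\co X\to Z$ and $A,$ choose
$D\in\Lambda$ linearly equivalent to $\up{\pi^*A}.$ The divisor
$\up{\pi^*A}-\pi^*A$ is effective and exceptional, so it equals $N(D).$ \qed

\section{$\A(X)$ as a Contraction of a Toroidal Variety}\label{toroidal}

We fix a resolution $\mu\co V\to X$ and a simple normal crossing divisor
$\Sigma\subset V$ which contains the exceptional curves and the supports of
all the $\mu^*G_j$ and of all the $\mu^*D,$ $D\in\Lambda.$

\begin{stat}\label{resol}
There is a proper birational morphism $f\co Y\to\A(X)$ with $Y$ smooth such
that for all $i$
\begin{align}
H^i(Y,\OO_Y)&=\bigoplus_{D\in\sigma\cap\Lambda}
H^i(V,\down{\mu^*P(D)})\,z^D,\label{cohO}\\
H^i(Y,\omega_Y)&=\bigoplus_{D\in\Lambda\ \mathrm{big}}
H^i(V,K_V+\up{\mu^*P(D)})\,z^D\eta.\label{cohK}
\end{align}
For $i=0$ the second formula is an equality of spaces of rational forms.
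\end{stat}

\Pf By Lemma~\ref{zariski} the sheaf
$$
\RR=\bigoplus_{D\in\sigma\cap\Lambda}\OO_V(\down{\mu^*P(D)})\,z^D
$$
is a sheaf of $\OO_V$-algebras with $\G(V,\RR)=R.$ Put $\T\A=\SPec\RR.$

First we describe $\T\A$ locally. Every point of $V$ has an affine
neighborhood $U$ with an \'etale map $(t_1,t_2)\co U\to\A^2$ such that
$\Sigma\cap U=\{t_1t_2=0\}$ and each $\{t_i=0\}$ is irreducible or empty. Let
$h_i(D)$ be the coefficient of $\{t_i=0\}$ in $\mu^*P(D),$ and $h_i=0$ in the
empty case. By Lemma~\ref{zariski}~b)
$$
S=\{(a_1,a_2,D)\in\ZZ^2\oplus\Lambda\mid D\in\sigma,\ a_i+h_i(D)\geq 0
\text{ for } i=1,2\}
$$
is the set of lattice points of a rational polyhedral cone of full dimension,
and $\RR|_U=\OO_U\otimes_{\Bbbk[t_1,t_2]}\Bbbk[S].$ So the part of $\T\A$ over
$U$ is \'etale over the toric variety $\Spec\Bbbk[S],$ and the preimage of the
open torus is $(U\setminus\Sigma)\times T.$ Thus $\T\A$ is a normal variety
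and $(V\setminus\Sigma)\times T\subset\T\A$ is a toroidal embedding without
self-intersection. In any characteristic it has a resolution $g\co Y\to\T\A$
which is formally locally toric \cite[Chap.~II, \S2]{KKMS}, and for such a
resolution $Rg_*\OO_Y=\OO_{\T\A}$ and $Rg_*\omega_Y=\omega_{\T\A}$
\cite[Chap.~I, \S3]{KKMS}.

The canonical module of $\Bbbk[S]$ is spanned by the forms
$$
t_1^{a_1}t_2^{a_2}z^D\,\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge
\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
$$
with $(a_1,a_2,D)$ in the interior of the cone. This means that $D$ is big and
$a_i+h_i(D)>0,$ that is, $a_i-1+\up{h_i(D)}\geq 0.$ Hence the direct image of
$\omega_{\T\A}$ on $V$ is the sum of the sheaves
$\OO_V(K_V+\up{\mu^*P(D)})z^D\eta$ over all big $D\in\Lambda.$ As $\T\A\to V$
is affine, we obtain \eqref{cohO} and \eqref{cohK}.

It remains to show that the natural map $\T\A\to\A(X)$ is proper and
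birational. Both function fields are the fraction field of
$\Bbbk(X)[\Lambda].$ If $\psi z^D$ is a local section of $\RR$ and $lP(D)$ is
Cartier and base point free, then $(\psi z^D)^l$ lies in
$\OO_V\cdot\G(X,lD)z^{lD}.$ So $\RR,$ which is of finite type, is integral
over the image of $\OO_V\otimes R.$ Hence $\T\A\to V\times\A(X)$ is finite,
and $\T\A$ is proper over $\A(X).$ \qed

\section{Rational Singularities}

The aim of this section is the following proposition. Its conditions (iv) and
(v) refer to all contractions $Z$ of $X$ and all ample Weil divisors $A$ on
them.

\begin{stat}\label{ratsing}
The variety $\A(X)$ has canonical singularities if and only if $X$ is of Del
Pezzo type. For such an $X$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\A(X)$ has rational singularities;
\item[\rm(ii)] $R$ is Gorenstein;
\item[\rm(iii)] $R$ satisfies $S_3$;
\item[\rm(iv)] $H^1(Z,-A)=0$ for all $(Z,A)$;
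\item[\rm(v)] $\chi(Z,-A)\geq 0$ for all $(Z,A).$
\end{itemize}
\end{stat}

{\bf Remark.} A rational singularity with invertible canonical sheaf is
canonical (see below). So, by Lemma~\ref{canmod}, the proposition gives parts
1) and 2) of the theorem.

\subsection{Preliminaries}

We use the definition of \cite[Chap.~I, \S3]{KKMS}, which is suited to all
characteristics.

\begin{mydef}
A normal variety $S$ has \emph{rational singularities} if there is a proper
birational morphism $f\co Y\to S$ with $Y$ smooth such that
$R^if_*\OO_Y=R^if_*\omega_Y=0$ for $i>0.$
\end{mydef}

The same then holds for every such $f$ \cite[Theorem~1]{CR}, and by duality
$S$ is Cohen-Macaulay and $f_*\omega_Y=\omega_S.$ For a normal variety with
invertible $\omega_S$ the last equality, on any one resolution, says precisely
that the singularities are canonical.

The Grauert-Riemenschneider theorem is false in positive characteristic, but
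it survives in dimension two:

\begin{lemma}[an instance of {\cite[Theorem~10.4]{Kol}}]\label{relvan}
Let $g\co W\to S$ be a proper birational morphism of two-dimensional schemes
essentially of finite type over $\Bbbk,$ with $W$ regular and $S$ normal. Let
$B$ be a $\QQ$-divisor on $W$ which has degree $0$ on the exceptional curves
and whose fractional part is exceptional. Then $R^1g_*\omega_W(\up{B})=0.$
\end{lemma}

\begin{lemma}\label{RR}
Let $Z$ be of Del Pezzo type, $A$ an ample Weil divisor on it, $g\co W\to Z$
a resolution and $L=\up{g^*A}.$ Then $H^i(W,K_W+L)$ is dual to
$H^{2-i}(Z,-A).$ In particular,
$$
\chi(Z,-A)=1+\tfrac12(L,L+K_W).
$$
\end{lemma}

\Pf As $Z$ is klt, all the coefficients of $K_W-g^*K_Z$ exceed $-1.$ So for a
local section $\varphi$ of $\OO_Z(K_Z+A)$ all the coefficients of
$\dv\varphi+K_W+g^*A$ exceed $-1,$ and $\dv\varphi+K_W+L\geq 0.$ Hence
$g_*\OO_W(K_W+L)=\OO_Z(K_Z+A),$ and the higher direct images vanish by
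Lemma~\ref{relvan}. Reflexive sheaves on a normal surface are Cohen-Macaulay,
so Serre duality applies on $Z$ \cite[Theorem~5.71]{KM}. The formula is the
Riemann-Roch theorem on the rational surface $W.$ \qed

\medskip
The next lemma shows that the failure of Kodaira vanishing on our surfaces is
always visible in the Euler characteristic. Its first case is known, see
\cite[Prop.~3.3]{CT}; we treat both cases by a connectedness argument in the
manner of Ramanujam.

\begin{lemma}\label{effvan}
Let $Z$ be of Del Pezzo type and $A$ an ample Weil divisor on it. If
$H^0(Z,A)\ne 0$ or $H^0(Z,K_Z+A)\ne 0,$ then $H^1(Z,-A)=0.$ Consequently,
$H^1(Z,-A)\ne 0$ if and only if $\chi(Z,-A)<0.$
\end{lemma}

\Pf Let $G=0$ in the first case and $G=K_Z$ in the second, and let $B$ be an
effective divisor linearly equivalent to $G+A.$ By Lemma~\ref{dptype} and
Serre duality $H^1(Z,G)=0.$ So $H^1(Z,-A)$ is the cokernel of
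$H^0(Z,G)\to H^0(Z,\mathcal Q),$ where $\mathcal Q=\OO(G)/\OO(G-B).$

Let $s$ be a nonzero section of $\mathcal Q.$ Take any $B_2$ which is maximal
among the divisors $0\leq B_2\leq B$ such that $s$ is a section of
$\OO(G-B_2)/\OO(G-B).$ Then $B_1=B-B_2\ne 0.$ For every component $C$ of $B_1$
the image of $s$ in $\OO(G-B_2)/\OO(G-B_2-C)$ is nonzero. It is then nonzero
at the generic point of $C,$ since this sheaf is a torsion free
$\OO_C$-module. If $l(G-B_2)$ is Cartier, the $l$-th power of this image is a
nonzero section of $\OO(l(G-B_2))|_C.$ Therefore
$$
(G-B_2,C)\geq 0,\qquad (B_1,C)=(A,C)+(G-B_2,C)>0.
$$
So $B_1$ is nef, $B_1^2>0,$ and $(G,B_1)\geq(B_2,B_1)\geq 0.$

For $G=K_Z$ this is impossible, as $-K_Z$ is big; so $H^0(Z,\mathcal Q)=0.$
For $G=0$ we get $(B_2,B_1)=0.$ By the Hodge index theorem
$(A,B_2)=B_2^2\leq 0,$ so $B_2=0.$ Thus, for any component $C$ of $B,$ the
restriction $H^0(B,\OO_B)\to H^0(C,\OO_C)=\Bbbk$ is injective, and the
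cokernel is zero again.

Finally, $\chi(Z,-A)=h^0(Z,K_Z+A)-h^1(Z,-A),$ and we have shown that at most
one of the two terms is nonzero. \qed

\subsection{The Canonical Sheaf of $\A(X)$}

\begin{lemma}\label{canonical}
Let $R$ be finitely generated and $f$ as in Proposition~\ref{resol}. Then
$f_*\omega_Y=\omega_{\A(X)}$ if and only if $X$ is of Del Pezzo type.
\end{lemma}

\Pf By Lemma~\ref{canmod} the equality means that $z^{-K_X}\eta$ is regular on
$Y.$ By \eqref{cohK} this means that $-K_X$ is big and that, for $N=N(-K_X),$
$$
K_V+\up{\mu^*P(-K_X)}=\up{K_V-\mu^*(K_X+N)}\geq 0.
$$
Since $\mu$ is a log resolution of $(X,N),$ the inequality says that this pair
is klt.

If these conditions hold, then $-(K_X+N)=P(-K_X)$ is nef and big, so $X$ is of
Del Pezzo type (see the proof of Lemma~\ref{dptype}). Conversely, let
$(X,\Delta)$ be klt with $-(K_X+\Delta)$ ample. Then $-K_X$ is big, and the
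fixed part of $|{-lK_X}|$ is at most $l\Delta$ for sufficiently divisible $l.$
So $N\leq\Delta,$ and $(X,N)$ is klt. \qed

\begin{lemma}\label{top}
If $X$ is of Del Pezzo type, then $R^if_*\OO_Y=R^if_*\omega_Y=0$ for
$i\geq 2.$
\end{lemma}

\Pf As $\A(X)$ is affine, these sheaves are given by \eqref{cohO} and
\eqref{cohK}, and only $i=2$ needs a proof. For big $D$ the space
$H^2(V,K_V+\up{\mu^*P(D)})$ is dual to $H^0(V,-\up{\mu^*P(D)})=0.$ Suppose
that $H^2(V,\down{\mu^*P(D)})\ne 0$ for some $D\in\sigma\cap\Lambda.$ By Serre
duality and push-forward to $X,$ the divisor
$K_X-\down{P(D)}=K_X-D+\up{N(D)}$ is linearly equivalent to an effective one.
Since $-K_X$ is big and $D\in\sigma,$ it follows that $\up{N(D)}$ is big. Then
so is $N(D),$ which has the same support. This contradicts
Lemma~\ref{zariski}~a). \qed

\subsection{Proof of the Proposition}\label{pfprop}

The first claim follows from Lemmas~\ref{dptype} and~\ref{canonical}. Let $X$
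be of Del Pezzo type. The equivalence of (iv) and (v) is Lemma~\ref{effvan}.
Consider the finitely generated $R$-module $M=H^1(Y,\omega_Y).$ By
\eqref{cohK}, Lemma~\ref{zariski}~c) and Lemma~\ref{RR}, its homogeneous
components are dual to the spaces $H^1(Z,-A),$ and every pair $(Z,A)$ occurs.
So (iv) means that $M=0.$ By Lemmas~\ref{canmod}, \ref{canonical}
and~\ref{top} there is a distinguished triangle
\begin{equation}\label{triangle}
\OO_{\A(X)}\longrightarrow Rf_*\omega_Y\longrightarrow M[-1]\longrightarrow,
\end{equation}
whose first arrow is given by the form $z^{-K_X}\eta.$ Let $\DD$ be the
dualizing complex of $\A(X),$ shifted so that its lowest cohomology sheaf
$\omega_{\A(X)}$ is in degree $0.$ By Grothendieck duality the functor
$R\mathcal Hom(-,\DD)$ interchanges $Rf_*\OO_Y$ and $Rf_*\omega_Y.$

``(iv)\hence(i)'': the form $z^{-K_X}\eta$ defines a map $\OO_Y\to\omega_Y,$
so the first arrow of \eqref{triangle} factors as
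$$
\OO_{\A(X)}\to Rf_*\OO_Y\to Rf_*\omega_Y.
$$
For $M=0$ this composition is an isomorphism. Hence so is the dual composition
$$
Rf_*\OO_Y\to Rf_*\omega_Y\to\DD.
$$
Thus $Rf_*\OO_Y$ is a direct summand of $Rf_*\omega_Y,$ which is concentrated
in degree $0.$ So $R^if_*\OO_Y=R^if_*\omega_Y=0$ for $i>0.$

``(i)\hence(ii)\hence(iii)'': rational singularities are Cohen-Macaulay, and
$\omega_R$ is free by Lemma~\ref{canmod}. A Gorenstein ring satisfies $S_3.$

``(iii)\hence(iv)'': suppose that $M\ne 0,$ and let $\fq$ be a minimal prime
of its support, of height $d.$ The morphism $f$ is an isomorphism over the
points of codimension at most $1,$ so $d\geq 2.$ Lemma~\ref{relvan} with
$S=\Spec R_\fq$ and $B=0$ excludes $d=2.$ Thus $d\geq 3.$ The module $M_\fq$
has finite length, so the local cohomology of \eqref{triangle} gives an exact
sequence
$$
H^1_\fq\bigl((Rf_*\omega_Y)_\fq\bigr)\to M_\fq\to H^2_\fq(R_\fq).
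$$
By local duality its first term is the Matlis dual of $(R^{d-1}f_*\OO_Y)_\fq,$
which is zero by Lemma~\ref{top}. Hence $H^2_\fq(R_\fq)\ne 0.$ So $R_\fq$ has
depth $2$ and dimension at least $3,$ and $R$ does not satisfy $S_3.$ \qed

\medskip
{\bf Remark.} If $X$ is smooth, one can take $W=X$ in Lemma~\ref{RR}. Then
$(*)$ says that $(L,L+K_X)\geq -2$ whenever $L$ is the round-up of the
positive part in the Zariski decomposition of a big divisor. This depends only
on the Picard lattice, the canonical class and the classes of the negative
curves.

\section{The Role of the Characteristic}

\subsection{The Bound $p>5$}

Here we prove part 3) of the theorem. We quote \cite[Theorem~1.1]{ABL}, which
for $p=0$ is a case of the Kawamata-Viehweg theorem:

\begin{lemma}\label{ABL}
Let $p=0$ or $p>5,$ let $Z$ be a surface of Del Pezzo type and $D$ a Weil
divisor on it. If $(Z,\Delta)$ is klt for an effective $\QQ$-divisor $\Delta$
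and $D-(K_Z+\Delta)$ is nef and big, then $H^i(Z,D)=0$ for $i>0.$
\end{lemma}

By Lemma~\ref{dptype} this applies to every contraction $Z$ of a surface of
Del Pezzo type, with $\Delta=0$ and $D=K_Z+A.$ By Serre duality it gives
$(*).$

For each of $p=2,3,5$ there is a klt Del Pezzo surface $Z$ with an ample Weil
divisor $A$ such that $H^1(Z,-A)\ne 0$; see \cite[Theorem~4.2]{CT},
\cite[Theorem~1.1]{Ber} and \cite[Theorem~1.6]{ABL} respectively. The minimal
resolution of $Z$ is of Del Pezzo type by Lemma~\ref{dptype}, and it violates
$(*)$ by Lemma~\ref{effvan}. \qed

\subsection{Weak Del Pezzo Surfaces}

Part 4) of the theorem is the content of the next two lemmas, which do not
depend on Lemma~\ref{ABL}.

\begin{lemma}\label{weak1}
A weak Del Pezzo surface $X$ which violates $(*)$ contains seven disjoint
$(-2)$-curves.
\end{lemma}

\Pf Let $H^1(Z,-A)\ne 0,$ and let $g\co W\to Z$ be the minimal resolution. The
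contraction $X\to Z$ factors through $W,$ so $W$ is a weak Del Pezzo surface.
The exceptional curves of $g$ are $(-2)$-curves, and they form a basis of a
root lattice $\Gamma\subset K_W^\perp,$ which embeds into the negative
definite lattice $E_8.$ As $X$ has no curves of square less than $-2,$ the map
$X\to W$ is an isomorphism near these curves. So it is enough to show that
$\Gamma$ is $7A_1$ or $8A_1.$

Put $P=g^*A.$ The strict transform of $A$ is $P+F$ with $F$ in the dual
lattice $\Gamma^\vee.$ We replace $F$ by an element of $F+\Gamma$ with the
least possible $-F^2.$ Then $L=P+F$ is still an integral divisor with
$g_*L=A.$ By Lemma~\ref{effvan} we have $H^0(Z,A)=0,$ so $H^0(W,L)=0.$ Also
$H^2(W,L)=0,$ because $(K_W-L,P)<0.$ Hence
$$
0\geq 2\chi(W,L)=2+P^2+F^2+(-K_W,L).
$$
Here $(-K_W,L)=(-K_W,P)$ is a positive integer and $P^2>0.$ Therefore
$-F^2>3.$

For an irreducible root lattice the least values of $-F^2$ in the nonzero
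classes of $\Gamma^\vee/\Gamma$ are $i(n+1-i)/(n+1)$ for $A_n,$ $1$ and $n/4$
for $D_n,$ $4/3$ for $E_6$ and $3/2$ for $E_7$ \cite[Chap.~4]{CS}. In rank $n$
they never exceed $(n+1)/4.$ So, if $\Gamma$ has $c$ irreducible components,
then $3<(8+c)/4$ and $c\geq 5.$ The root subsystems of $E_8$ with at least
five components are \cite[Table~11]{Dy}
$$
5A_1,\quad 6A_1,\quad A_2+4A_1,\quad A_3+4A_1,\quad D_4+4A_1,\quad 7A_1,\quad
8A_1.
$$
For the first five $-F^2$ is at most $5/2,$ $3,$ $8/3,$ $3$ and $3$
respectively, so only the last two remain. \qed

\begin{lemma}\label{weak2}
A weak Del Pezzo surface $X$ with seven disjoint $(-2)$-curves $r_1,\dots,r_7$
violates $(*).$
\end{lemma}

\Pf The Picard number of $X$ is at least $8,$ so $K^2\leq 2,$ where $K=K_X.$

Let $K^2=1.$ The orthogonal complement of the $r_i$ in the unimodular lattice
$K^\perp\cong E_8$ is an even lattice of rank one whose discriminant group is
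killed by $2.$ So it is generated by a class $r$ with $r^2=-2.$ There is at
most one more $(-2)$-curve on $X,$ and we choose the sign of $r$ so that $r$
is nonnegative on it. The class $e=r-K$ has $e^2=(e,K)=-1$ and is nonnegative
on all the $(-2)$-curves. By Riemann-Roch it is effective, so $e=C+\Theta,$
where $C$ is an irreducible curve with $(C,K)=-1$ and $\Theta$ is a sum of
$(-2)$-curves. By adjunction
$$
-1\leq C^2=-1-2(e,\Theta)+\Theta^2,
$$
whence $\Theta=0.$ Thus $C$ is a $(-1)$-curve disjoint from the $r_i.$
Contracting it, we reduce to the case $K^2=2.$

Let $K^2=2.$ Then $K,r_1,\dots,r_7$ is an orthogonal basis of
$(\Pic X)_\QQ,$ and $2x^2=(x,K)^2-\sum(x,r_i)^2$ for $x\in\Pic X.$ So
$(x,-K+\sum r_i)$ is always even. As $\Pic X$ is unimodular, there is a
divisor $L$ with $2L\sim-K+\sum r_i.$ Let $g\co X\to Z$ be the map to the
anticanonical model, which contracts the $r_i,$ and let $A=g_*L.$ Then $A$ is
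ample, $g^*A=L-\frac12\sum r_i$ and $\up{g^*A}=L.$ Since $L^2=-3$ and
$(L,K)=-1,$ Lemma~\ref{RR} gives $\chi(Z,-A)=-1.$ \qed

\medskip
{\bf Remark.} The $(-2)$-curves of such an $X$ form at least five connected
components, so by the list above their type is $7A_1,$ $8A_1$ or $D_4+4A_1.$
These types occur exactly for $p=2,$ and the surface of type $7A_1$ is unique
\cite[Theorem~1.4 and Remark~1.5]{KN}. It is the blow-up of $\PP^2(\FF_2),$
with the seven lines for the $r_i$; its anticanonical model is the
counterexample to Kodaira vanishing from \cite{CT}.

\subsection{Contractions of Picard Number One Do Not Suffice}

The counterexamples of \cite{CT,Ber,ABL} have Picard number one, and so does
the surface $Z$ in the last proof. This suggests testing $(*)$ on such
contractions only, which would be wrong:

\begin{stat}
For $p=2$ there is a klt Del Pezzo surface $Z$ of Picard number two such that
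$Cox(Z)$ is not Cohen-Macaulay, although $\A(Z')$ has rational Gorenstein
singularities for every contraction $Z'\ne Z$ of $Z.$
\end{stat}

\Pf We denote curves and their strict transforms by the same letters. Blow up
$\PP^2(\FF_2).$ Let $E$ be the exceptional curve over one of the points,
$T_1,T_2,B$ the three $\FF_2$-lines through this point and $N_1,\dots,N_4$ the
other four. Each of the six remaining points lies on two of the $N_i,$ so
$\sum N_i\sim 2\tau$ for a divisor $\tau.$ Next blow up a point of $E$ off the
lines, with exceptional curve $C'.$ We get a weak Del Pezzo surface of degree
$1$ and type $D_4+4A_1.$ A general anticanonical curve $B'$ on it is integral,
has arithmetic genus $1$ and misses the $(-2)$-curves. It is singular by
\cite[Theorems~1.3 and~1.7]{KN}, and its double point is not on $C',$ as
$(B',C')=1.$ Finally blow up this double point and the point $E\cap B,$ and
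call $C$ the exceptional curve over the latter.

The resulting surface $W$ has Picard number $11.$ The curves
$E,T_1,T_2,C,C',B,B'$ form a tree $\Theta$ of smooth rational curves, disjoint
from the $N_i$: the curve $E$ meets $T_1,T_2,C,C',$ the curve $B$ meets $C,$
and $B'$ meets $C'.$ We have
$$
E^2=B^2=B'^2=-3,\qquad T_i^2=N_i^2=-2,\qquad C^2=C'^2=-1.
$$
Let $g\co W\to Z$ contract the chains $T_1+E+T_2,$ $B,$ $B',$ $N_1,\dots,N_4.$
Then $Z$ is a projective klt surface of Picard number two, on which
$$
C^2=C'^2=(K_Z,C)=(K_Z,C')=-\tfrac16,\qquad (C,C')=\tfrac12.
$$
So $C$ and $C'$ span the cone of curves, and $-K_Z$ and $C+C'$ are ample. Put
$L=\Theta+\tau$ and $A=g_*L.$ Then $A$ is numerically equivalent to $C+C',$
and
$$
g^*A=L-\tfrac12(T_1+T_2)-\tfrac23(B+B')-\tfrac12\sum N_i,
$$
so $\up{g^*A}=L.$ Now $(\Theta,\Theta+K_W)=\tau^2=-2$ and
$(\tau,\Theta)=(\tau,K_W)=0.$ By Lemma~\ref{RR} we get $\chi(Z,-A)=-1,$ and
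$Cox(Z)$ is not Cohen-Macaulay.

A contraction $Z'\ne Z$ is obtained by contracting $C$ or $C'.$ In both cases
it has Picard number one and $K_{Z'}^2=\frac13,$ and the exceptional locus of
its minimal resolution $g'\co W'\to Z'$ consists of a configuration
$D_4+4A_1$ and of an isolated $(-3)$-curve. Let $A'$ be an ample Weil divisor
on $Z',$ and write $L'=\up{g'^*A'}=g'^*A'+F.$ As $A'$ is numerically
proportional to $K_{Z'},$ we have $(A',A'+K_{Z'})\geq-\frac1{12}.$ The divisor
$F$ has coefficients in $[0,1)$ and integer degrees on the exceptional curves.
So its part on $D_4$ is zero or half the sum of two end curves, its
coefficient on each $A_1$ is $0$ or $\frac12,$ and its coefficient on the
$(-3)$-curve is $0,$ $\frac13$ or $\frac23.$ Hence
$$
(L',L'+K_{W'})=(A',A'+K_{Z'})+(F,F+K_{W'})
\geq-\tfrac1{12}-1-4\cdot\tfrac12-\tfrac23>-4.
$$
By Lemma~\ref{RR} the integer $\chi(Z',-A')$ exceeds $-1.$ Thus $Z'$ satisfies
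$(*),$ and Proposition~\ref{ratsing} applies. \qed

\end{document}
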